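# Compatible fundamental matrices by gluing planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Bråtelund–Rydell characterization of compatible fundamental matrices on a complete viewing graph, including all degenerate cases. A third camera is obtained by gluing two linear maps. For four views, this produces cameras that realize five of the six matrices, and the four-view conditions say that the sixth epipolar equation follows from the other five. We also show that the eigenvalue condition on the $n$-view matrix is always redundant, and that triple-wise conditions suffice for five or more views in general position.

## 1. The theorem

We work over $\mathbb R$ and write $\simeq$ for equality up to a nonzero scalar. A *camera* is a $3\times4$ matrix $P_i$ of rank 3. Its *centre* $c_i\in\mathbb P^3$ is its kernel. The fundamental matrix $\psi(P_i,P_j)$ of two cameras is defined by

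$$x^T\psi(P_i,P_j)\,y=\det\begin{bmatrix}P_i&x&0\\P_j&0&y\end{bmatrix}.\tag{1}$$

It is zero if the centres coincide.

A *family* consists of $3\times3$ matrices $F_{ij}=F_{ji}^T$ of rank 2, for all distinct $i,j\in\{1,\dots,n\}$. Cameras $P_i,P_j$ *realize* $F_{ij}$ if $\psi(P_i,P_j)\simeq F_{ij}$. A *solution* is a list of cameras realizing every $F_{ij}$, and the family is *compatible* if it has one. *Triples* and *quadruples* are the subfamilies on three and four indices.

The *epipole* $e_i^j$ in image $i$ is a vector spanning $\ker F_{ji}$. Epipoles are compared as points of $\mathbb P^2$. Put

$$\varepsilon_{kijl}=(e_i^k)^TF_{ij}\,e_j^l,$$

and let $[e]_\times$ be the matrix of $x\mapsto e\times x$. Call the triple on $i<j<k$

- a **triangle** if its two epipoles in each image are distinct and $\varepsilon_{kijk}=\varepsilon_{jikj}=\varepsilon_{ijki}=0$;
- **flat** if its two epipoles in each image coincide and $F_{jk}\simeq F_{ji}[e_i^j]_\times F_{ik}$.

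**Theorem 1** (Bråtelund–Rydell [BR]).

**(a)** A triple has a solution with non-collinear centres if and only if it is a triangle. It has a solution with collinear centres if and only if it is flat.

**(b)** A family with $n\ge4$ is compatible if and only if all its quadruples are. If all its triples are flat, it has a solution with collinear centres.

**(c)** Let $n=4$, and let every triple be compatible. Then exactly one of the following cases occurs.

*Case 1: the three epipoles in each image are linearly independent.* The family is compatible if and only if

$$\varepsilon_{4123}\varepsilon_{2134}\varepsilon_{3142}\varepsilon_{4231}\varepsilon_{1243}\varepsilon_{2341}
=\varepsilon_{3124}\varepsilon_{4132}\varepsilon_{2143}\varepsilon_{1234}\varepsilon_{3241}\varepsilon_{1342}.\tag{2}$$

*Case 2: the three epipoles in each image are distinct and lie on a line.* Choose any $x_i$ off that line in image $i$. Put $z_{ij}=x_i^TF_{ij}x_j$ and $\delta_{ijk}=x_i^TF_{ij}e_j^k$, which is nonzero for distinct $i,j,k$. The family is compatible if and only if

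$$\delta_{ijl}\delta_{jkl}\delta_{kil}+\delta_{jil}\delta_{kjl}\delta_{ikl}=0
\quad\text{whenever }\{i,j,k,l\}=\{1,2,3,4\},\tag{3}$$

and

$$-\frac{\delta_{423}\,z_{12}}{\delta_{241}\delta_{123}}
+\frac{\delta_{432}\,z_{13}}{\delta_{341}\delta_{132}}
+\frac{\delta_{431}\,z_{23}}{\delta_{341}\delta_{231}}
-\frac{\delta_{432}\delta_{312}\,z_{14}}{\delta_{412}\delta_{132}\delta_{341}}
+\frac{z_{24}}{\delta_{241}}-\frac{z_{34}}{\delta_{341}}=0.\tag{4}$$

*Case 3: exactly one triple is flat.* The family is compatible.

*Case 4: all triples are flat.* The family is compatible.

The appendix matches (3) and (4) with the formulas printed in [BR] and corrects one sign there.

## 2. Previous proofs and what is new

The triangle criterion is classical [HZ, §15.4]. The rest of Theorem 1 is due to [BR]. Their proof puts the matrices and cameras into a separate normal form for each configuration and eliminates the camera parameters, with help from Macaulay2.

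The simplest proof of (a) and (c) that I know is the geometric one of Connelly and Rydell [CR], who quote (b) from [BR]. Duff, Korotynskiy, Leykin and Pajdla [DKLP] have since determined the vanishing ideal for three views, by a computer-assisted proof.

The main contribution here is a simpler proof of all of Theorem 1. It starts from definition (1) and uses only elementary linear algebra. It quotes no result on fundamental matrices.

| Step | Previous argument | Argument here |
|---|---|---|
| Triangles | Recover the third centre, transfer two auxiliary points and verify projective frames [CR] | Glue two linear maps |
| Case 1 | Recover the fourth centre, prove a concurrency criterion, exhibit three cameras and expand a determinant [CR] | Multiply six equations |
| Case 2 | Establish two concurrency conditions and convert them to equations [CR] | Ask whether six affine functions are linearly dependent |
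| Flat triples, Cases 3 and 4 | Separate matrix calculations [BR, CR] | One composition of maps (Lemma 4) |

Some ingredients are borrowed. The gluing map is the classical epipolar line homography, and the two-view facts in Section 3 are standard [HZ, Ch. 9]. Condition (iii) of Lemma 1 is a form of Triggs's closure constraint [T]. Reconstructing from a fixed pair of cameras is also standard. The epipole basis in Case 1 comes from [BR], and the proof of (b) streamlines their overlap argument. Case 2 uses the familiar fact that affine cameras have affine epipolar equations [HZ, Ch. 14].

Section 6 proves two further statements that, to my knowledge, are new.

## 3. Cameras as glued planes

Let $A_i=\mathbb R^3$ be the space of linear forms on image $i$, and let $L_{ij}=(e_i^j)^\perp\subset A_i$. The maps $x\mapsto e_i^j\times x$ and $x\mapsto F_{ji}x$ have the same kernel, and their images are $L_{ij}$ and $L_{ji}$. Hence

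$$\varphi_{ij}(e_i^j\times x)=F_{ji}x\tag{5}$$

defines an isomorphism $\varphi_{ij}:L_{ij}\to L_{ji}$, the *gluing map*. Up to scale, $F_{ij}$ and $\varphi_{ij}$ determine each other.

A camera is the same thing as an injection $f_i=P_i^T:A_i\to\mathbb R^4$. Its image is the hyperplane $H_i=c_i^\perp$.

**Lemma 1.** For cameras with $H_i\ne H_j$, the following are equivalent:

- (i) $P_i,P_j$ realize $F_{ij}$;
- (ii) $(P_iX)^TF_{ij}(P_jX)=0$ for all $X\in\mathbb R^4$;
- (iii) $f_i|_{L_{ij}}\simeq f_j\varphi_{ij}$.

When they hold, $f_i(L_{ij})=H_i\cap H_j$ and $P_ic_j\simeq e_i^j$.

*Proof.* Choose a basis $f_iu=f_ju'$, $f_iv=f_jv'$ of $H_i\cap H_j$, and put $G=uv'^T-vu'^T$. We show that each condition says $F_{ij}\simeq G$.

(i) The forms $u\cdot x-u'\cdot y$ and $v\cdot x-v'\cdot y$ on $\mathbb R^6$ cut out the four-dimensional span of the first four columns in (1). So (1) is a nonzero constant times the $2\times2$ determinant of their values on the last two columns. That determinant is $-x^TGy$.

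(ii) Complete to bases $u,v,w$ of $A_i$ and $u',v',w'$ of $A_j$. Then $f_iu,f_iv,f_iw,f_jw'$ is a basis of $\mathbb R^4$. Using these forms as coordinates, $P_iX=(X_1,X_2,X_3)$ and $P_jX=(X_1,X_2,X_4)$. The only linear relation among the nine products of an entry of each is $X_1X_2-X_2X_1=0$, which corresponds to $G$.

(iii) We have

$$(u\times v)\times x=(u\cdot x)v-(v\cdot x)u,\qquad G^Tx=(u\cdot x)v'-(v\cdot x)u'.$$

So $G$ has epipole $u\times v$ and gluing map $u\mapsto u'$, $v\mapsto v'$. This is the only map $\varphi$ on a 2-dimensional subspace of $A_i$ that satisfies $f_i=f_j\varphi$ there.

Finally, $f_i$ maps the span of $u,v$ onto $H_i\cap H_j$. Since $f_iu,f_iv\in c_j^\perp$, the nonzero vector $P_ic_j$ is orthogonal to $u$ and $v$. ∎

By (ii), we may *move* any solution: rescale its cameras and multiply them on the right by a common element of $\mathrm{GL}_4$.

**Lemma 2.** Every $F_{12}$ is realized by a pair of cameras, unique up to moving.

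*Proof.* Take a basis $u,v$ of $L_{12}$, and vectors $w\in A_1\setminus L_{12}$ and $w'\in A_2\setminus L_{21}$. By Lemma 1, after rescaling $f_2$, a realization is exactly a choice of basis

$$f_1u=f_2\varphi_{12}u,\quad f_1v=f_2\varphi_{12}v,\quad f_1w,\quad f_2w'$$

of $\mathbb R^4$. ∎

## 4. Three views and $n$ views

We first express the two triple conditions through the gluing maps.

Suppose the two epipoles in each image are distinct. Then $p_i=e_i^j\times e_i^k$ spans $L_{ij}\cap L_{ik}$. The vector $\varphi_{ij}p_i=F_{ji}e_i^k$ is nonzero and lies in $L_{ji}$. It lies in $L_{jk}$ exactly when $\varepsilon_{kijk}=0$. So the triple is a triangle if and only if, for all orderings of its indices,

$$\varphi_{ij}p_i\simeq p_j,\qquad\text{that is,}\qquad F_{ji}e_i^k\simeq e_j^i\times e_j^k.\tag{6}$$

Suppose instead that the two epipoles in each image coincide. On $L_{ij}$ we have $[e_i^j]_\times^2=-\|e_i^j\|^2I$, so (5) gives $\varphi_{ij}\simeq F_{ji}[e_i^j]_\times$ there. Evaluating on vectors $e_k^i\times y$ shows that the triple is flat if and only if

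$$\varphi_{kj}\simeq\varphi_{ij}\varphi_{ki}.\tag{7}$$

**Lemma 3.** If $\{1,2,3\}$ is a triangle, every realization $P_1,P_2$ of $F_{12}$ extends to a solution by a camera $P_3$, unique up to scale.

*Proof.* By Lemma 1, we need nonzero $\lambda,\mu$ with

$$f_3=\lambda f_1\varphi_{31}\ \text{ on }L_{31},\qquad f_3=\mu f_2\varphi_{32}\ \text{ on }L_{32}.$$

By (6), these prescriptions send $p_3$ to nonzero multiples of $f_1p_1\simeq f_2p_2$. They therefore agree on $L_{31}\cap L_{32}$ for exactly one ratio $\lambda:\mu$. For that ratio they define a linear map $f_3$ on $L_{31}+L_{32}=A_3$.

Its image is $f_1(L_{13})+f_2(L_{23})$. Since $L_{13}\ne L_{12}$, the first summand lies in $H_1$ but not in $H_2$. Likewise the second lies in $H_2$ but not in $H_1$. So the image has dimension 3 and differs from $H_1$ and $H_2$. ∎

**Lemma 4.** Let the triple $i<j<k$ be flat. Cameras with distinct centres that realize $F_{ij}$ and $F_{ik}$ also realize $F_{jk}$.

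*Proof.* By (7) and Lemma 1, $f_j\varphi_{kj}\simeq f_j\varphi_{ij}\varphi_{ki}\simeq f_i\varphi_{ki}\simeq f_k$ on $L_{kj}=L_{ki}$. ∎

### Proof of Theorem 1(a) and (b)

*Necessity in (a).* Given a solution, let $K=H_1\cap H_2\cap H_3$. By Lemma 1, $L_{ij}\cap L_{ik}=f_i^{-1}(K)$, and $\varphi_{ij}\simeq f_j^{-1}f_i$ on $L_{ij}$. If the centres are not collinear, then $\dim K=1$, so the epipoles are distinct and (6) holds. If they are collinear, then $\dim K=2$, so the epipoles coincide and (7) holds.

*Triangles.* Lemmas 2 and 3 give a solution. Its centres are not collinear, because a triangle is not flat.

*Flat families.* Let $n\ge3$, and let all triples be flat. Identify $\mathbb R^4$ with $L\oplus\mathbb R^2$, where $L=L_{12}=\dots=L_{1n}$. Let $f_1$ be the identity on $L$, and for $i>1$ let $f_i=\varphi_{i1}$ on $L_{i1}$. Extend each $f_i$ by sending one further basis vector to $(1,i)\in\mathbb R^2$.

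The hyperplanes $H_i$ are distinct and contain $L$, so the centres are distinct and collinear. These cameras realize every $F_{1i}$ by Lemma 1, and every other $F_{jk}$ by Lemma 4. This completes (a) and the second assertion of (b). In particular, flatness does not depend on the labelling.

*Quadruples suffice.* Suppose all quadruples are compatible. By the above, we may assume that $\{1,2,3\}$ is a triangle. Fix a solution $P_1,P_2,P_3$ of it, unique up to moving by Lemmas 2 and 3. For each $i>3$, move a solution of $\{1,2,3,i\}$ to the form $P_1,P_2,P_3,P_i$.

It remains to check $F_{ij}$ for distinct $i,j>3$. Neither $c_i$ nor $c_j$ is a vertex of the triangle $c_1c_2c_3$, so each lies on at most one of its three side lines. Some side line $c_ac_b$ therefore contains neither, and $\{a,b,i\}$ and $\{a,b,j\}$ are triangles by (a).

Move a solution of $\{a,b,i,j\}$ so that it begins with $P_a,P_b$. By Lemma 3, its other cameras are $P_i,P_j$ up to scale. Hence $P_i,P_j$ realize $F_{ij}$. The converse in (b) is immediate. ∎

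## 5. Four views: proof of Theorem 1(c)

### The four cases

Every triple is a triangle or flat. Suppose two are flat, say $\{1,2,3\}$ and $\{1,2,4\}$. Then $e_1^3\simeq e_1^4$ and $e_2^3\simeq e_2^4$, so the other two are flat too. This is Case 4, which is settled by (b). Exactly one flat triple is Case 3.

If no triple is flat, (6) shows that $\varepsilon_{kijl}$, for distinct indices, is a nonzero multiple of $\det(e_j^i,e_j^k,e_j^l)$. By symmetry it is also a nonzero multiple of $\det(e_i^j,e_i^k,e_i^l)$. So the epipoles are independent in every image or in none. These are Cases 1 and 2. In Case 1, every factor in (2) is nonzero.

### Five matrices can always be realized

In Cases 1–3, label the views so that every triple except possibly $\{1,3,4\}$ is a triangle. Choose $P_1,P_2$ by Lemma 2, and add $P_3$ and $P_4$ by Lemma 3. These *trial cameras* realize every matrix except possibly $F_{34}$. Also $c_3\ne c_4$, because their images under $P_2$ are the distinct points $e_2^3,e_2^4$.

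**In Case 3**, the trial cameras realize $F_{34}$ by Lemma 4, and we are done. In Cases 1 and 2 we use Lemma 1(ii).

### Case 1: multiply the six equations

Write a vector in image $i$ as $y_i=\sum_{a\ne i}y_{ia}e_i^a$. In the expansion of $y_i^TF_{ij}y_j$, the terms containing $e_i^j$ or $e_j^i$ vanish, and so do the coefficients $\varepsilon_{kijk}$. The six equations $y_i^TF_{ij}y_j=0$ therefore read

$$\begin{aligned}
\varepsilon_{4123}\,y_{14}y_{23}&=-\varepsilon_{3124}\,y_{13}y_{24},\\
\varepsilon_{2134}\,y_{12}y_{34}&=-\varepsilon_{4132}\,y_{14}y_{32},\\
\varepsilon_{3142}\,y_{13}y_{42}&=-\varepsilon_{2143}\,y_{12}y_{43},\\
\varepsilon_{4231}\,y_{24}y_{31}&=-\varepsilon_{1234}\,y_{21}y_{34},\\
\varepsilon_{1243}\,y_{21}y_{43}&=-\varepsilon_{3241}\,y_{23}y_{41},\\
\varepsilon_{2341}\,y_{32}y_{41}&=-\varepsilon_{1342}\,y_{31}y_{42}.
\end{aligned}\tag{8}$$

Each of the twelve $y_{ia}$ occurs once on the left and once on the right.

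For any four cameras, substitute $y_i=P_iX$. Each $y_{ia}$ becomes a nonzero linear form in $X$, since $P_i$ is surjective. Thus (2) says exactly that the product of the left sides of (8) equals the product of the right sides.

A solution satisfies all six equations, so (2) is necessary. Conversely, assume (2). The trial cameras satisfy the first five equations, and cancelling these from the product gives the sixth. ∎

### Case 2: add the six equations

Let $p_i\in A_i$ be the form vanishing on the epipoles of image $i$, scaled so that $p_i\cdot x_i=1$. By (6),

$$F_{ij}e_j^k=\delta_{ijk}\,p_i,\qquad \delta_{ijk}\ne0\quad(i,j,k\text{ distinct}).\tag{9}$$

Let $E$ be the 8-dimensional affine space of tuples $(y_1,\dots,y_4)$ with $p_i\cdot y_i=1$. Write $y_i=x_i+t_i$, where $t_i$ lies in $p_i^\perp$, the span of the epipoles. By (9), $t_i^TF_{ij}t_j=0$. Hence

$$g_{ij}:=y_i^TF_{ij}y_j=z_{ij}+t_i^TF_{ij}x_j+x_i^TF_{ij}t_j$$

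is an affine function on $E$.

Consider a relation $\sum_{i<j}s_{ij}g_{ij}=0$, and put $s_{ji}=s_{ij}$. Its part linear in $t_j$ is $\sum_{i\ne j}s_{ij}x_i^TF_{ij}t_j$. Testing this on the epipoles $t_j=e_j^l$, we see that the relation holds exactly when

$$s_{ij}\delta_{ijl}+s_{kj}\delta_{kjl}=0\quad\text{whenever }\{i,j,k,l\}=\{1,2,3,4\},\tag{10}$$

$$\sum_{i<j}s_{ij}z_{ij}=0.\tag{11}$$

By (10), if one $s_{ij}$ is zero then all are.

**Claim.** The family is compatible if and only if the six functions $g_{ij}$ are linearly dependent.

Given a solution, (6) and Lemma 1 let us scale the cameras so that all $f_ip_i$ equal one vector $p$. Then $X\mapsto(P_1X,\dots,P_4X)$ maps the affine 3-space $\{p\cdot X=1\}$ into $E$, injectively because the centres are distinct. All six $g_{ij}$ vanish on the image. The affine functions on $E$ that vanish there form a space of dimension $8-3=5$, so the $g_{ij}$ are dependent.

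Conversely, suppose they are dependent, and take the trial cameras. For $X$ outside four hyperplanes, the vectors $P_iX$ can be rescaled to give a point of $E$. Five of the $g_{ij}$ vanish at that point. Since $s_{34}\ne0$, so does $g_{34}$. Thus the polynomial $(P_3X)^TF_{34}(P_4X)$ vanishes identically, which proves the claim.

It remains to see when (10) and (11) have a nonzero solution. View the $s_{ij}$ as weights on the edges of the complete graph on four vertices. Equation (10) prescribes the ratio $s_{kj}/s_{ij}=-\delta_{ijl}/\delta_{kjl}$ of two weights at vertex $j$. Equation (3) says that these ratios multiply to 1 around the cycle $ijk$, so it is necessary.

Now assume (3). For each fixed $j$, the equations (10) have a nonzero solution, because the three linear forms $t_j\mapsto x_i^TF_{ij}t_j$ on the 2-dimensional space $p_j^\perp$ are dependent. All three entries of this solution are nonzero, by (10). Scale the solutions at vertices $1,2,3$ to agree with the one at vertex $4$ on the edges $14,24,34$. Then (3) for the cycle $ij4$ says that the solutions at $i$ and $j$ agree on the edge $ij$.

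So (10) has a nonzero solution, unique up to scale. Normalize it by $s_{34}=-1/\delta_{341}$. Then (10) gives

$$s_{24}=-\tfrac{\delta_{341}}{\delta_{241}}s_{34},\quad
s_{23}=-\tfrac{\delta_{431}}{\delta_{231}}s_{34},\quad
s_{13}=-\tfrac{\delta_{432}}{\delta_{132}}s_{34},\quad
s_{12}=-\tfrac{\delta_{423}}{\delta_{123}}s_{24},\quad
s_{14}=-\tfrac{\delta_{312}}{\delta_{412}}s_{13}.$$

With these values, (11) is (4). This completes the proof of Theorem 1. ∎

## 6. Two further results

### The eigenvalue condition is always redundant

For nonzero scalars $\lambda_{ij}=\lambda_{ji}$, let $\mathbf F$ be the symmetric $3n\times3n$ matrix with blocks $\lambda_{ij}F_{ij}$ and zero diagonal blocks. Consider three conditions:

1. $\mathbf F$ has rank $2r$.
2. Every block row of $\mathbf F$ has rank $r$.
3. $\mathbf F$ has $r$ positive and $r$ negative eigenvalues.

By [KGGB, Theorem 1], a solution whose centres are not all collinear exists exactly when these hold with $r=3$ for some choice of scalars. By [GKGB, Theorem 2], the same is true for collinear centres with $r=2$.

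Using Macaulay2, [BR] showed that condition 3 can be dropped when $r=2$, and when $r=3$ provided no three epipoles in any image are collinear. That proviso is unnecessary.

**Theorem 2.** Conditions 1 and 2 always imply condition 3.

*Proof.* The matrix $\mathbf F$ defines a nondegenerate quadratic form on the $2r$-dimensional space $\mathbb R^{3n}/\ker\mathbf F$. By condition 2 and symmetry, the first three coordinate vectors span a subspace $U$ of dimension $r$ there. The form vanishes on $U$, because the first diagonal block is zero.

A positive or negative definite subspace meets $U$ trivially, so it has dimension at most $r$. Hence at most $r$ of the $2r$ nonzero eigenvalues have each sign. ∎

### Triples suffice for five or more views in general position

An example in [BR] shows that triple-wise compatibility does not suffice for four views with independent epipoles. In general position, four is the only exceptional number of views.

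**Theorem 3.** Let $n\ge5$, and suppose that in each image any three epipoles are linearly independent. The family is compatible if and only if $\varepsilon_{kijk}=0$ for all distinct $i,j,k$.

*Proof.* Necessity is Theorem 1(a). Conversely, the equations make every triple a triangle and put every quadruple in Case 1. Take any quadruple, say $\{1,2,3,4\}$, and a fifth view, say $5$.

The vectors $y_i=e_i^5$ satisfy (8), since $\varepsilon_{5ij5}=0$. All their coordinates $y_{ia}$ are nonzero, by the independence hypothesis. Multiplying the six equations gives (2). So every quadruple is compatible, and Theorem 1(b) applies. ∎

## Appendix: the printed forms of the Case 2 equations

In place of (3), [BR] require the vanishing of

$$\langle F_{jk}e_k^i,F_{jl}e_l^i\rangle\langle F_{kj}e_j^i,F_{kl}e_l^i\rangle\langle F_{lj}e_j^i,F_{lk}e_k^i\rangle+\|F_{lj}e_j^i\|^2\|F_{jk}e_k^i\|^2\|F_{kl}e_l^i\|^2.$$

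By (9), this equals

$$\|p_j\|^2\|p_k\|^2\|p_l\|^2\,\delta_{jki}\delta_{kli}\delta_{lji}\,\bigl(\delta_{jki}\delta_{kli}\delta_{lji}+\delta_{kji}\delta_{lki}\delta_{jli}\bigr),$$

so their condition is equivalent to (3).

In (4), they take $x_i=F_{ij}e_j^l$. This is a nonzero multiple of $p_i$, so it is an admissible choice. The arXiv version of [BR] prints the $z_{14}$ term with a plus sign. That is a misprint: together with (4), it would force $z_{14}=0$ for every compatible family in Case 2. To see that this fails, take

$$\begin{aligned}
P_1X&=(X_1-X_3,\;X_2,\;X_3),&P_2X&=(X_1-X_4,\;X_2,\;X_3),\\
P_3X&=(X_1,\;X_2-X_4,\;X_3),&P_4X&=(X_1-X_4,\;X_2-X_4,\;X_3).
\end{aligned}$$

The centres form a square in the plane $X_3=0$, and every $x_i\simeq(0,0,1)$. Up to scale, $a^TF_{14}b=(a_1-a_2+a_3)b_3-a_3(b_1-b_2)$, so $z_{14}\ne0$.

The equation in [CR] agrees with (4). It is (11) with denominators cleared, where $s_{14}$ is computed instead from the instance $s_{14}\delta_{142}+s_{34}\delta_{342}=0$ of (10).
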